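\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\ev}{ev}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\O{\mathcal O}
\def\Q{\mathcal Q}
\def\bv{\mathsf{bv}}
\def\ground{\mathbf k}
\def\half{\tfrac12}

\begin{document}

\title{Cyclic minimal models without a Hodge decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every algebra with an invariant bilinear form over a cyclic operad has a cyclic model on $H\oplus H^*\oplus\Pi H^*$, where $H$ is its homology. The model is given by sums over trees, needs no hypothesis on the form, and is a complete invariant of weak equivalence. We determine the forms on $H$ for which it can always be replaced by a model on $H$ itself; in countable dimension they are exactly the non-degenerate ones.
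\end{abstract}

\maketitle

\section{Introduction}

A homotopy algebra is equivalent to one that lives on its homology. This is Kadeishvili's minimal model theorem \cite{Kad}, and the operations of the model can be written as sums over trees \cite{Mer,KS}. If the algebra is \emph{cyclic}, that is, carries an invariant bilinear form, one wants the model to be cyclic too. Such models are used to write down effective actions and to produce classes in graph cohomology.

After work of Kajiura \cite{Kaj} and Lazaroiu \cite{Laz} on $A_\infty$-algebras, Chuang and Lazarev \cite[Theorem 4.2]{CL} treated general cyclic operads. They proved that if a cyclic algebra $V$ has a harmonious Hodge decomposition, then the tree formulas make $H(V)$ cyclic, and that two such decompositions of the same $V$ give cyclically homotopic results. The hypothesis is a real restriction. It fails for the complex with basis $a,da$ and $\langle a,a\rangle=1$, and it can fail for the Sullivan model of a simply connected closed manifold \cite{Ha2}.

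There are two known ways around it. The Darboux theorem of Kontsevich and Soibelman \cite{KS1}, developed in \cite{ChL,AT}, gives cyclic minimal models of $A_\infty$-algebras whose homology is finite dimensional and carries a perfect pairing; see \cite{HL} for the $C_\infty$-case. Alternatively, under connectivity assumptions, a commutative algebra with Poincar\'e duality on cohomology can be enlarged until it has a Hodge decomposition. This is H\'ajek's form \cite{Ha1,Ha2} of the method of Lambrechts and Stanley \cite{LS}. For non-degenerate forms, stronger uniqueness statements appear in \cite[Theorem B.11]{BL} and \cite{CHV}. Each of these results requires either a Hodge decomposition or a perfect pairing on homology.

In this paper we remove both requirements. Our main result, Theorem \ref{main}, applies to any cyclic algebra $V$, of any dimension and with any form. It says that $V$ has an explicit cyclic model on $H\oplus H^*\oplus\Pi H^*$, where $H=H(V)$, and that these models classify cyclic algebras up to weak equivalence. The two extra summands cannot be avoided in general: for every $n$ there is a cyclic algebra with $n$-dimensional homology and no model of dimension less than $3n$.

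The theorem also gives a linear condition on the form on $H$ which is necessary and sufficient for every cyclic algebra with this homology, over every operad, to have a cyclic model on $H$ itself. That model is then unique up to homotopy. When $H$ has at most countable dimension, the condition says that the form has zero kernel. In infinite dimension this is much weaker than being perfect, and to our knowledge the resulting statement is new even for $A_\infty$-algebras.

Several ingredients are borrowed. The tree formalism and the use of polynomial families of homotopies come from \cite{CL,CL2}. The idea of adjoining exact partners to make a complement isotropic is H\'ajek's; unlike his extensions, ours do not preserve connectedness. The trivial extension $V\oplus V^*$ is classical, and our use of it resembles Gotay's embedding of a presymplectic manifold in a symplectic one \cite{Go}.

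The rest of the introduction describes the model for $A_\infty$-algebras. Section 2 contains the linear algebra. Section 3 deals with cyclic algebras, their weak equivalences and the transfer of structure. Section 4 contains the main theorem and the examples showing that it is sharp.

\subsection{Notation and conventions}
The field $\ground$ has characteristic zero. A \emph{complex} is a $\mathbb Z/2$-graded dg vector space, $\Pi$ is parity reversion, and $\pm$ stands for a Koszul sign. Fix a one-dimensional space $K$, even or odd. A \emph{form} on $V$ is a graded symmetric even chain map $\langle,\rangle:V\otimes V\to K$. We put $V^\vee=\Hom(V,K)$, write $f^\vee$ for the transpose of $f$, and define $b:V\to V^\vee$ by $bv=\langle v,-\rangle$. The kernel of $b$ is the \emph{radical} $\rad V$. The form is \emph{non-degenerate} if $\rad V=0$.

A \emph{contraction} of $V$ onto $H$ consists of chain maps $i:H\to V$, $p:V\to H$ and an odd operator $h$ with $pi=1$, $[d,h]=1-ip$ and $hi=ph=h^2=0$. When $H=H(V)$ we require $i$ to choose representatives. Finally, $D=\ground[z,dz]$ is the algebra of polynomial forms on the interval, with evaluations $\ev_0,\ev_1:D\to\ground$.

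\subsection{The model of a cyclic $A_\infty$-algebra}
Let $V$ be a cyclic $A_\infty$-algebra. Its dual is a bimodule, so we can form the square-zero extension $TV=V\oplus V^\vee\oplus\Pi V^\vee$, with differential and form
\begin{gather}
d(v,\xi,\Pi\eta)=(dv,\,d\xi,\,\Pi(\xi-d\eta)),\label{diff}\\
\langle(v,\xi,\Pi\eta),(v',\xi',\Pi\eta')\rangle=\langle v,v'\rangle+\xi(v')\pm\xi'(v).\label{form}
\end{gather}
It is cyclic, and $V\subset TV$ is a quasi-isomorphism. Choose any contraction of $V$ onto $H=H(V)$, with no regard for the form, and put
\[
S(v,\xi,\Pi\eta)=\Bigl(hv,\ \ h^\vee\xi+\half(h^\vee b-bh)v,\ \ -\Pi\bigl(h^\vee\eta+\half h^\vee bhv\bigr)\Bigr).
\]
The terms containing $b$ vanish if $h$ happens to be self-adjoint. The operator $S$ is always self-adjoint, and $t=1-[d,S]$ is a projection onto a copy of $TH$. Our model is Merkulov's sum over planar trees, with the operations of $TV$ at the vertices, $S$ on the internal edges and $t$ on the legs.

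\section{Hodge decompositions of envelopes}

\subsection{Transfer data}
A \emph{marked complex} is a complex with a form and a distinguished subcomplex, its \emph{mark}. If no mark is specified, it is zero. An \emph{adjointable map} $f:X\to Y$ is a pair of linear maps $f:X\to Y$ and $f^\dagger:Y\to X$ of the same parity which preserve the marks and satisfy
\[\langle fx,y\rangle=(-1)^{|f||x|}\langle x,f^\dagger y\rangle .\]
Since forms may be degenerate, $f^\dagger$ is part of the data. Adjointable maps preserve radicals. They form a dg category with an involution, in which $(fg)^\dagger=(-1)^{|f||g|}g^\dagger f^\dagger$ and $[d,f]^\dagger=[d,f^\dagger]$. We may tensor its morphism complexes with $D$, and then $[d,-]$ denotes the total differential.

\begin{defi}
A \emph{transfer datum} from $X$ to $M$ consists of a closed even adjointable map $i:M\to X$ and an odd adjointable map $s=s^\dagger:X\to X$ with $[d,s]=1-ii^\dagger$. It is \emph{split} if $i^\dagger i=1$, $si=0$ and $s^2=0$. A complex $M$ with a form is \emph{thin} if $dM\subset\rad M$ and $d(\rad M)=0$.
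\end{defi}

For zero marks, a split datum is a Hodge decomposition in the sense of \cite{CL}, with $t=ii^\dagger$. It is \emph{harmonious} if $M$ has zero differential. The next lemma shows that the weaker condition of thinness is enough for uniqueness.

\begin{lem}\label{data}
Let $(i_0,s_0)$ and $(i_1,s_1)$ be transfer data from $X$ to $M_0$ and $M_1$.
\begin{enumerate}
\item If $M_0=M_1$ and $i_1-i_0=[d,\kappa]$ with $\kappa$ adjointable, then the two data are the values at $z=0,1$ of a datum with coefficients in $D$.
\item If both data are split and $M_0,M_1$ are thin, there is an adjointable chain isomorphism $g:M_0\to M_1$ such that $g^\dagger=g^{-1}$ and $i_1g-i_0=[d,\kappa]$ with $\kappa$ adjointable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put
\[i=i_0+[d,z\kappa],\qquad y=\half\bigl(z\kappa(i+i_0)^\dagger+(i+i_0)z\kappa^\dagger\bigr),\qquad s=s_0-y.\]
Then $y=y^\dagger$ and $[d,y]=ii^\dagger-i_0i_0^\dagger$, so $(i,s)$ is a datum over $D$. Its value at $0$ is $(i_0,s_0)$. Its value at $1$ is $(i_1,s_1-c)$, where $c$ is odd, closed and self-adjoint. To remove $c$, put
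\[t=i_1i_1^\dagger,\qquad\gamma=i_1^\dagger ci_1,\qquad e=\half\bigl(s_1c(1+t)-(1+t)cs_1\bigr).\]
Then $e=e^\dagger$ and $[d,e]=c-tct$. The pair
\[\tilde\imath=i\,(1-\half dz\,\gamma),\qquad \tilde s=s+z\,i\gamma i^\dagger+[d,ze]\]
is a datum, because $[d,\tilde s]=1-ii^\dagger+dz\,i\gamma i^\dagger=1-\tilde\imath\,\tilde\imath^\dagger$. It has the required values at $0$ and $1$.

(2) Let $u=i_1^\dagger i_0$, $c=i_0^\dagger s_1i_0$ and $\nu=[d,c]$. Then $\nu=\nu^\dagger$ and $u^\dagger u=1-\nu$. Since $c$ preserves the radical and $M_0$ is thin, $\nu$ takes values in the radical and vanishes on it. Thus $\nu^2=0$ and $u^\dagger u$ is invertible. By symmetry so is $uu^\dagger$, and hence so is $u$. The map $g=u(1+\half\nu)$ satisfies $g^\dagger g=1$, and $i_1g-i_0=[d,\half i_1uc-s_1i_0]$.
\end{proof}

\subsection{The envelope of a complex}
Let $V$ be a complex with a form. Its \emph{envelope} is the complex $TV$ defined by \eqref{diff} and \eqref{form}, marked by the acyclic isotropic subcomplex $V^\vee\oplus\Pi V^\vee$. Its radical is $\Pi V^\vee$. In particular, $TH$ is thin whenever $H$ has zero differential.

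We need a slight generalization. For a chain map $\lambda:L\to V^\vee$, let $T(V,L)=V\oplus L\oplus\Pi L$, with differential \eqref{diff}, mark $L\oplus\Pi L$, and the form pulled back from $TV$. A \emph{splitting} of $(V,L)$ consists of
\begin{itemize}
\item a contraction $(i,p,h)$ of $V$ onto $H=H(V)$;
\item a contraction $(i',p',h')$ of $L$ onto $H^\vee$ with $\lambda i'=p^\vee$, $p'=i^\vee\lambda$ and $\lambda h'=h^\vee\lambda$;
\item an even chain map $\beta:V\to L$ with $\langle v,v'\rangle=(\lambda\beta v)(v')\pm(\lambda\beta v')(v)$.
\end{itemize}
Any contraction of $V$ gives a splitting of $(V,V^\vee)$: take its transpose and $\beta=\half b$.

\begin{prop}\label{envelope}
A splitting determines a split transfer datum $(I,S)$ from $T(V,L)$ to $TH$. On the quotients by the marks, $I,I^\dagger,S$ induce $i,p,h$. The construction is natural for form-preserving maps $T(V,L)\to T(V_1,L_1)$ induced by chain maps $V\to V_1$ and $L\to L_1$ that commute with the splittings.
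\end{prop}

\begin{proof}
Replace the coordinate $l\in L$ by $\bar l=l+\beta v$. The form becomes $(\lambda\bar l)(v')\pm(\lambda\bar l')(v)$. The differential becomes $d_0+\delta$, where $d_0$ is the direct sum differential and
\[\delta(v,\bar l,\Pi\eta)=(0,0,\Pi(\bar l-\beta v)).\]
Let $(I_0,P_0,S_0)$ be the direct sum of the contractions of $V$, $L$ and $\Pi L$. Give its target $H\oplus H^\vee\oplus\Pi H^\vee$ the form $\bar\xi(x')\pm\bar\xi'(x)$. The conditions on $(i',p',h')$ say that $P_0$ is adjoint to $I_0$ and that $S_0$ is self-adjoint.

Since $\delta S_0\delta=0$, the perturbation lemma \cite{Cr} gives a contraction for $d_0+\delta$, namely
\[I=I_0-S_0\delta I_0,\qquad P=P_0-P_0\delta S_0,\qquad S=S_0-S_0\delta S_0,\]
where the target has differential $P_0\delta I_0$. The correction terms take values in $\Pi L$ or $\Pi H^\vee$, which lie in the radicals. So $P$ is still adjoint to $I$, and $S$ is still self-adjoint.

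Put $\beta_H=p'\beta i$. The differential of the target is $(x,\bar\xi,\Pi\eta)\mapsto(0,0,\Pi(\bar\xi-\beta_Hx))$, and $(\beta_Hx)(x')\pm(\beta_Hx')(x)=\langle x,x'\rangle$. Hence the substitution $\xi=\bar\xi-\beta_Hx$ identifies the target with $TH$. The remaining assertions are visible in the formulas.
\end{proof}

The envelope can be iterated, forgetting the mark at each step. Let $T^\infty V$ be the union of $V\subset TV\subset TTV\subset\cdots$.

\begin{prop}\label{infinite}
If $H(V)$ has at most countable dimension and its form is non-degenerate, then $T^\infty V$ has a harmonious Hodge decomposition.
\end{prop}

\begin{proof}
Write $X_n=T^{n-1}V$ for $n\ge1$, and $X=T^\infty V$. Every functional on $X_n$ is the pairing with a vector of $X_{n+1}$. Since $\langle dy,u\rangle=-(-1)^{|y|}\langle y,du\rangle$, we get:
\begin{itemize}
\item[$(*)$] if $d$ is injective on $U\subset X_n$, every functional on $U$ equals $\langle dy,-\rangle$ for some $y\in X_{n+1}$.
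\end{itemize}
Choose a homogeneous basis $x_1,x_2,\dots$ of $H(V)$. Starting from $W_0=U_0=0$, we construct increasing graded subspaces $W_n,U_n\subset X_{n+1}$ with these properties: $W_n$ has a basis of cycles representing $x_1,\dots,x_n$; the space $U_n$ is orthogonal to $U_n+W_n$; and $d$ maps $U_n$ isomorphically onto $dX_n$.

First represent $x_n$, if it exists, by a cycle of $V$. By $(*)$ we can subtract a boundary to make this cycle orthogonal to $U_{n-1}$. Adjoin it to $W_{n-1}$ to get $W_n$.

Next choose $U'\subset X_n$ such that $d$ maps $U_{n-1}\oplus U'$ isomorphically onto $dX_n$. By non-degeneracy, every functional on the finite-dimensional space $W_n$ is the pairing with a cycle of $V$. Subtracting such cycles from a basis of $U'$, we arrange that $U'\perp W_n$.

Finally, for each basis vector $u$ of $U'$, use $(*)$ to find $y_u$ such that $\langle dy_u,-\rangle$ equals $\langle u,-\rangle$ on $U_{n-1}$ and $\half\langle u,-\rangle$ on $U'$. Let $U_n$ be spanned by $U_{n-1}$ and the vectors $u-dy_u$. Boundaries are orthogonal to all cycles, so $U_n$ has the required properties.

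The unions give $X=W\oplus dX\oplus U$, where $W\cong H(X)$ consists of cycles and $U\perp(U+W)$. By \cite[Proposition 2.5]{CL} this is a harmonious Hodge decomposition: $t$ is the projection onto $W$, and $s$ inverts $d$ on $dX$ and vanishes on $W\oplus U$.
\end{proof}

\section{Cyclic operads and their algebras}

We use dg cyclic operads as in \cite{GK}. We write $\O((J))$ for the operations whose legs are labelled by a finite set $J$, so that $\O(n)=\O((\{0,\dots,n\}))$. The operads denoted by $\O$ and $\Q$ satisfy $\O(0)=0$ and $\O(1)=\ground$, as in \cite{CL}, but need not be finite dimensional in each arity. An operad is \emph{quasi-free} if, forgetting the differential, it is a free cyclic operad on generators of arity at least two. Cobar-constructions are quasi-free; this includes $A_\infty$, $C_\infty$ and $L_\infty$.

\subsection{Weak equivalences and homotopies}
Let $V$ be a marked complex. For $|J|\geq2$, let $\A(V)((J))$ be the complex of families $(f_j)_{j\in J}$ of maps $f_j:V^{\otimes(J\setminus j)}\to V$ such that
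\begin{itemize}
\item the multilinear forms $\pm\langle f_j(\dots),v_j\rangle$ on $V^{\otimes J}$ all coincide;
\item each $f_j$ takes values in the mark whenever one of its arguments lies in the mark.
\end{itemize}
To compose two families, graft them along a leg and, for each choice of root, substitute one component into the other. This makes $\A(V)$ a cyclic operad, and $\A(V)(1)$ consists of the adjointable endomorphisms of $V$.

A map of cyclic operads $\O\to\A(V)$ is the same as an $\O$-algebra structure for which the form is invariant and the mark is an ideal. For the zero mark, this is a \emph{cyclic $\O$-algebra} in the sense of \cite[Definition 3.2]{CL}. A \emph{homotopy} is a map of cyclic operads $\O\to\A(V)\otimes D$; these are the cyclic homotopies of \cite{CL}. Two maps of cyclic operads are \emph{homotopic} if they are joined by a finite chain of homotopies.

\begin{defi}
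A \emph{weak equivalence} of cyclic algebras is a zigzag of algebra homomorphisms which preserve the forms and are quasi-isomorphisms. Marks are ignored here.
\end{defi}

Let $\ground[\epsilon]$ be the acyclic commutative algebra with $\epsilon$ odd, $\epsilon^2=0$ and $d\epsilon=1$.

\begin{lem}\label{forms}\
\begin{enumerate}
\item Let $V$ be an $\O$-algebra with an invariant form taking values in a complex $A$, and let $\ell_0,\ell_1:A\to K$ be chain homotopic. Then the two resulting cyclic algebras $(V,\ell_0)$ and $(V,\ell_1)$ are weakly equivalent.
\item Homotopic cyclic structures on $V$ are weakly equivalent.
\end{enumerate}
Both weak equivalences induce the identity on $H(V)$.
\end{lem}

\begin{proof}
(1) The acyclic algebra $V\otimes\ground[\epsilon]$ has an invariant form with values in $A\otimes\ground[\epsilon]$, which is the cone on $A$. The null-homotopic map $\ell_1-\ell_0$ extends to a chain map $\ell$ on this cone. Consider the orthogonal product $(V,\ell_0)\times(V\otimes\ground[\epsilon],\ell)$. It receives a form-preserving quasi-isomorphism from $(V,\ell_0)$ by the inclusion of the first factor, and one from $(V,\ell_1)$ by the diagonal.

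(2) A homotopy makes $V\otimes D$ an algebra with an invariant form valued in $K\otimes D$. The algebra $(V\otimes D,\ev_j)$ maps quasi-isomorphically onto the $j$-th structure. Since $\ev_0$ and $\ev_1$ are chain homotopic, (1) applies.
\end{proof}

The next two statements are cyclic versions of standard facts, cf.\ \cite{Hi}.

\begin{lem}\label{lifting}
Let $\Q$ be quasi-free and let $F:\mathcal B\to\mathcal C$ be a quasi-isomorphism of cyclic operads. If $F$ is surjective, every map $\Q\to\mathcal C$ lifts to $\mathcal B$. In any case, $F$ induces a bijection on homotopy classes of maps from $\Q$.
\end{lem}

\begin{proof}
Suppose $F$ is surjective and a lift has been constructed in arities less than $n$. It determines a lift on the subcomplex of decomposable elements of $\Q(n)$. Representations of $S_{n+1}$ are semisimple, so $\mathcal B(n)\to\mathcal C(n)$ is equivariantly a projection with contractible kernel. The lift therefore extends to $\Q(n)$, which completes the induction. Lifting along the surjective quasi-isomorphism
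\[\mathcal B\otimes D\to(\mathcal B\times\mathcal B)\times_{\mathcal C\times\mathcal C}(\mathcal C\otimes D)\]
shows that lifts of homotopic maps are homotopic.

For general $F$, let $\mathcal P=\{(x,y)\in\mathcal B\times(\mathcal C\otimes D):Fx=\ev_0y\}$. The maps $(x,y)\mapsto x$ and $(x,y)\mapsto\ev_1y$ are surjective quasi-isomorphisms, and the second is homotopic to the composite of the first with $F$.
\end{proof}

\begin{prop}\label{rect}
Restriction along a quasi-isomorphism $\Q\to\O$ is a bijection between weak equivalence classes of cyclic $\O$-algebras and of cyclic $\Q$-algebras.
\end{prop}

\begin{proof}
Consider pairs $(V,A)$, where $V$ is an $\O$-algebra with an invariant form valued in a complex $A$. They are the algebras over a two-coloured operad $\O^\natural$, whose operations $V^{\otimes n}\to V$ are $\O(n)$ and whose operations $V^{\otimes n}\to A$ are $\O(n-1)$. The map $\Q^\natural\to\O^\natural$ is a quasi-isomorphism.

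For a $\Q^\natural$-algebra $Y$, let $R(Y)$ and $R'(Y)$ be the total complexes of the simplicial bar constructions $B(\O^\natural,\Q^\natural,Y)$ and $B(\Q^\natural,\Q^\natural,Y)$. The shuffle map makes them algebras over $\O^\natural$ and $\Q^\natural$ respectively. The natural maps $Y\leftarrow R'(Y)\to R(Y)$ are quasi-isomorphisms. For the first this follows from the extra degeneracy, and for the second from the fact that the composition product preserves quasi-isomorphisms in characteristic zero. Consequently $R$ preserves quasi-isomorphisms, and for an $\O^\natural$-algebra $Y$ the natural map $R(Y)\to Y$ is a quasi-isomorphism of $\O^\natural$-algebras.

If $Y=(V,K)$, the second component of each of these algebras has homology canonically isomorphic to $K$. Choose a chain map to $K$ inducing this isomorphism; this produces a cyclic algebra. Any two choices are chain homotopic. By Lemma \ref{forms}(1), each of the quasi-isomorphisms above then gives a weak equivalence of cyclic algebras. So $R$ is inverse to restriction.
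\end{proof}

\subsection{Transfer of structure}
Recall the operad $\bv\O$ of \cite{CL,CL2}. Apart from the unit, it is spanned by trees whose vertices have valence at least three and are decorated by $\O$, and whose internal edges are labelled by an odd symbol $s$ or an even symbol $t$. Composition is grafting along a $t$-edge. The differential is the sum of that of $\O$ and the derivation which replaces an $s$-edge by its contraction minus a $t$-edge.

This operad is quasi-free on the trees with no $t$-edges. The map $\pi:\bv\O\to\O$ kills trees with an $s$-edge and contracts $t$-edges. It is a surjective quasi-isomorphism: after filtering by the number of vertices, only the one-vertex trees contribute to homology.

Call two cyclic algebras on marked complexes \emph{equivalent} if some chain isomorphism, identifying the forms and the marks, carries the first structure to one homotopic to the second.

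\begin{lem}\label{transfer}
Let $\O\to\A(X)$ be a cyclic algebra. A transfer datum $(i,s)$ from $X$ to $M$ defines a structure $\bv\O\to\A(M)$, and a datum over $D$ defines a homotopy. Moreover:
\begin{enumerate}
\item if the datum is split, then $M$ is weakly equivalent to $X$ as a cyclic $\bv\O$-algebra;
\item if the datum is split and $\im i$ is a subalgebra, then the structure on $M$ is that of this subalgebra, pulled back along $\pi$;
\item two split data with thin targets give equivalent structures.
\end{enumerate}
In (1) and (3) the induced maps on homology are the ones given by the data.
\end{lem}

\begin{proof}
Given a tree, compose its decorations in $\A(X)$, inserting $s$ on the $s$-edges and $ii^\dagger$ on the $t$-edges. These operators are self-adjoint, so the edges need no orientation. Send the resulting family $(f_j)$ to $(i^\dagger f_j\,i^{\otimes n})$, which lies in $\A(M)(n)$. This respects grafting, and it respects differentials because $[d,s]=1-ii^\dagger$. The same formulas work over $D$.

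(1) Let $t=ii^\dagger$ and put
\[j=j^\dagger=t+z(1-t)+dz\,s.\]
This map is closed, and $1-j^2=(1-z^2)(1-t)-2z\,dz\,s=[d,(1-z^2)s]$. So $(j,(1-z^2)s)$ is a datum from $X$ to $X$ over $D$. At $z=1$ it gives the original structure, pulled back along $\pi$. At $z=0$ it gives a structure for which $i:M\to X$ is a form-preserving homomorphism. Apply Lemma \ref{forms}(2).

(2) Since $si=0$, every tree with an $s$-edge acts by zero.

(3) Take $g$ from Lemma \ref{data}(2) and apply Lemma \ref{data}(1) to $(i_0,s_0)$ and $(i_1g,s_1)$.
\end{proof}

\subsection{The envelope of an algebra}
Let $V$ be an algebra over a cyclic operad. An operation $\phi$ with legs $J$ acts on $V$ by a map $\phi_j$ for each choice of root $j\in J$. Then $V^\vee$ is a $V$-module: with root $j$, an argument $\xi\in V^\vee$ at the leg $l$, and the other arguments in $V$, the operation returns the functional
\[v_j\mapsto\pm\xi(\phi_l(\dots)).\]
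Indeed, for a composite of two operations, both sides of the module axiom equal $\xi$ applied to the composite rooted at $l$. On the square-zero extension $V\oplus V^\vee$ the form $\xi(v')\pm\xi'(v)$ is invariant, because the associated multilinear form $\sum_l\pm\xi_l(\phi_l(\dots))$ does not depend on the root.

Now let $V$ be cyclic and let $\lambda:L\to V^\vee$ be a map of modules. The complex $L\oplus\Pi L$ is the tensor product of $L$ with a two-dimensional acyclic complex, so it is a module too. The square-zero extension $T(V,L)$ maps homomorphically to $V\oplus V^\vee$ and to $V$, and its form is the sum of the two pulled-back forms. Hence it is a cyclic algebra, its mark is an ideal, and $V\subset T(V,L)$ is a weak equivalence. In particular $TV$ and $T^\infty V$ are cyclic algebras. Applying this to the tautological action of $\A(V)$ gives a map of cyclic operads
\[T:\A(V)\to\A(TV).\]

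We now measure how far $T$ is from being a quasi-isomorphism. Let $H$ be a space with a form and zero differential, and let $F_n=\Hom(H^{\otimes(n+1)},K)$. An element of $F_n$ is \emph{representable in the $j$-th argument} if it equals $\pm\langle m(x_0,\dots,\widehat{x_j},\dots,x_n),x_j\rangle$ for a linear map $m:H^{\otimes n}\to H$.

\begin{defi}
For $n\geq1$, let $\Ob_n(H)$ be the quotient of $F_n^{\oplus(n+1)}$ by the span of the constant tuples $(c,\dots,c)$ and the tuples whose $j$-th entry is representable in the $j$-th argument for every $j$. We call $H$ \emph{regular} if $\Ob_n(H)=0$ for all $n$.
\end{defi}

\begin{lem}\label{ob}
Passing to the quotient of $TH$ by its mark gives an exact sequence
\[0\to\Pi\Ob_n(H)\to H\bigl(\A(TH)(n)\bigr)\to\A(H)(n)\to0,\]
which is split by $T$. Thus $T:\A(H)\to\A(TH)$ is a quasi-isomorphism if and only if $H$ is regular.
\end{lem}

\begin{proof}
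Let $N$ be the mark of $TH$ and $R=\Pi H^\vee$ its radical. To $(f_j)\in\A(TH)(n)$ assign the restriction $c\in F_n$ of its multilinear form to $H$, together with the operations $m_j$ induced on $TH/N=H$. We claim that this gives an exact sequence of complexes
\[0\to\bigoplus_{j=0}^n\Hom\bigl((TH)^{\otimes n},R\bigr)\to\A(TH)(n)\to F_n\oplus\bigoplus_{j=0}^n\Hom(H^{\otimes n},H)\to0,\]
whose last term has zero differential.

The map is a chain map because $H$ and $TH/N$ have zero differential. If all $m_j$ vanish, then all $f_j$ take values in $N$. As $N$ is isotropic, the multilinear form then vanishes whenever an argument lies in $N$. If also $c=0$, the form is zero, which means that every $f_j$ takes values in $R$. Conversely, any family of maps into $R$ belongs to $\A(TH)(n)$. This identifies the kernel.

Given $(c,m_0,\dots,m_n)$, define $f_j$ on arguments $x\in H^{\otimes n}$ by
\[f_j(x)=m_j(x)+\xi_j(x),\qquad \xi_j(x)=\pm c(x,-)-\langle m_j(x),-\rangle\in H^\vee.\]
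If the argument at the leg $l$ is $\xi\in H^\vee$ and the others lie in $H$, let $f_j$ return the functional $x_j\mapsto\pm\xi(m_l(\dots))$. Let $f_j$ vanish on all other summands. This family is a preimage, and the claim follows.

Restriction to $H^{\otimes n}$ identifies the homology of the first term with $\Pi F_n^{\oplus(n+1)}$. Since $df_j(x)=\Pi\xi_j(x)$, the connecting homomorphism sends $(c,m_0,\dots,m_n)$ to the tuple whose $j$-th entry is $c$ minus the form represented by $m_j$. Its kernel is $\A(H)(n)$ and its cokernel is $\Pi\Ob_n(H)$.
\end{proof}

\section{Main theorem: existence and uniqueness of cyclic models}

Fix a surjective quasi-isomorphism $\Q\to\O$ with $\Q$ quasi-free. One can always take $\Q=\bv\O$, and one can take $\Q=\O$ if $\O$ is a cobar-construction. By Lemma \ref{lifting} the map lifts to $\sigma:\Q\to\bv\O$. We regard transferred structures as $\Q$-algebras through $\sigma$. For a cobar-construction, the canonical choice of $\sigma$ gives the Merkulov-type formulas of \cite{CL}.

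\begin{defi}
A \emph{reduced} cyclic $\Q$-algebra is a map $\Q\to\A(TH)$, where $H$ has zero differential. In other words, it is a cyclic structure on $TH$ for which $H^\vee\oplus\Pi H^\vee$ is an ideal. A \emph{cyclic minimal model} of $V$ is a cyclic $\Q$-algebra structure on $H(V)$, with the induced form, which is weakly equivalent to $V$ by a zigzag inducing the identity on homology.
\end{defi}

Given a cyclic $\O$-algebra $V$, choose a contraction of $V$ onto its homology $H$. Let $\M(V)$ be the reduced algebra on $TH$ obtained from $TV$ by transfer along the datum of Proposition \ref{envelope}. Its operations are sums over trees.

\begin{theorem}\label{main}\
\begin{enumerate}
\item Every cyclic $\O$-algebra $V$ is weakly equivalent to $\M(V)$ as a cyclic $\Q$-algebra. The assignment $V\mapsto\M(V)$ is a bijection between weak equivalence classes of cyclic $\O$-algebras and equivalence classes of reduced cyclic $\Q$-algebras.
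\item If $H(V)$ is regular, then $V$ has a cyclic minimal model, unique up to homotopy. Two cyclic $\O$-algebras with regular homology are weakly equivalent if and only if their cyclic minimal models are equivalent.
\item If $H$ is not regular, there are a finitely generated quasi-free operad $\O=\Q$ and a cyclic $\O$-algebra with homology $H$ which has no cyclic minimal model.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have weak equivalences $V\simeq TV\simeq\M(V)$ by Lemma \ref{transfer}(1). In view of Proposition \ref{rect}, it remains to show that reduced $\Q$-algebras are weakly equivalent if and only if they are equivalent. One direction is Lemma \ref{forms}(2). For the other we may take $\O=\Q$, and it suffices to establish three facts.

\emph{(a) Up to equivalence, $\M(V)$ can be computed from any splitting of any pair $(V,L)$ for which $\lambda$ is a map of modules.} A splitting of $(V,L)$ gives one of $(V,V^\vee)$, with the same contraction of $V$ and with $\lambda\beta$ in place of $\beta$. By naturality, the homomorphism $T(V,L)\to TV$ intertwines the two data. So the two transferred structures coincide. Different splittings of $(V,V^\vee)$ give equivalent structures by Lemma \ref{transfer}(3), because $TH$ is thin.

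\emph{(b) If $\varphi:V\to W$ is a form-preserving quasi-isomorphism, then $\M(V)$ and $\M(W)$ are equivalent.} We can factor $\varphi$ as
\[V\to W\times(V\otimes\ground[\epsilon])\to W,\]
with the zero form on $V\otimes\ground[\epsilon]$. So we may assume that $\varphi$ is injective or surjective. Then one of the two complexes is the direct sum of the other and a contractible complex, and we can choose contractions that commute with $\varphi$. Take $L=W^\vee$ with the transpose of the contraction of $W$, and put $\lambda=\varphi^\vee$ and $\beta=\half b\varphi$. This is a splitting of $(V,L)$. The homomorphism $T(V,W^\vee)\to TW$ intertwines the data, so the transferred structures coincide. Now use (a).

\emph{(c) If $X$ is a reduced algebra, then $\M(X)$ is equivalent to $X$.} Write $X=TH=H\oplus N$, where $N$ is the mark. The projection $q:X\to X/N=H$ is a homomorphism, so $\lambda=q^\vee:H^\vee\to X^\vee$ is a map of $X$-modules. Contract $X$ onto $H$ using $q$ and the operator $(x,\xi,\Pi\eta)\mapsto(0,\eta,0)$. Contract $L=H^\vee$ trivially, and put $\beta(x,\xi,\Pi\eta)=\half bx+\xi$. This is a splitting, so by (a) we can compute $\M(X)$ from
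\[Y=T(X,H^\vee)=H\oplus N\oplus N',\]
where $N'$ is a second copy of $N$. Mark $Y$ by the ideal $N\oplus N'$. The datum of Proposition \ref{envelope} respects this larger mark, because on $Y/N'=X$ it induces the chosen contraction.

The form on $Y$ is pulled back from $X$ along $(x,n,n')\mapsto(x,n+n')$. The kernel of this map is an acyclic complement to $X$ contained in $(N\oplus N')\cap\rad Y$. Contracting the kernel gives a second split datum on $Y$, whose image is the subalgebra $X$. By Lemma \ref{transfer}(2) it transfers the structure of $Y$ to that of $X$, and Lemma \ref{transfer}(3) proves (c).

This proves (1). Each step is compatible with the identifications of homology, so the equivalence we have constructed induces the same map on homology as the given zigzag.

(2) Let $H=H(V)$ be regular. By Lemmas \ref{ob} and \ref{lifting}, $T$ induces a bijection between homotopy classes of maps $\Q\to\A(H)$ and of maps $\Q\to\A(TH)$. So $\M(V)$ is homotopic to $Tm$ for some cyclic structure $m$ on $H$. Then $V\simeq\M(V)\simeq T(H,m)\simeq(H,m)$, and $m$ is a cyclic minimal model.

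Let $m_0$ and $m_1$ be two such models. By (1), there is an automorphism $g$ of the marked complex $TH$, inducing the identity on $H$, which carries $Tm_0$ to a structure homotopic to $Tm_1$. The pair $(g,g^{-1})$ is a cycle in $\A(TH)(1)$. Since $\Ob_1(H)=0$, Lemma \ref{ob} shows that $g-1=[d,\kappa]$ with $\kappa$ adjointable. Apply Lemma \ref{data}(1) to the data $(1,0)$ and $(g,0)$ from $TH$ to itself. It shows that conjugation by $g$ does not change the homotopy class of a structure. Hence $Tm_0$ is homotopic to $Tm_1$, and so $m_0$ is homotopic to $m_1$.

A weak equivalence induces an isometry on homology. Transporting a minimal model along it and using uniqueness gives one direction of the last assertion. The other follows from Lemma \ref{forms}(2) and Proposition \ref{rect}.

(3) If $\Ob_2(H)=0$, then $\Ob_1(H)=0$. Indeed, choose a vector $x$ and a functional $\xi$ with $\xi(x)=1$. Given bilinear forms $\alpha_0,\alpha_1$, apply the hypothesis to $(\alpha_0\otimes\xi,\alpha_1\otimes\xi,0)$ and put $x$ in the last argument. So we may assume that $\Ob_n(H)\neq0$ for some $n\geq2$.

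Choose a homogeneous cycle $f\in\A(TH)(n)$ whose class is a non-zero element of $\Pi\Ob_n(H)$. Let $\Q$ have zero differential and be free on one free $S_{n+1}$-orbit of generators of the same parity as $f$. Sending a generator to $f$ defines a reduced algebra $X$ whose generators act by zero on homology. A cyclic minimal model of $X$ would therefore have zero operations, and so would its envelope. By (1), $X$ would be equivalent to this envelope. But homotopic maps send a closed generator to homologous cycles, so $f$ would be a boundary. This is a contradiction.
\end{proof}

\begin{cor}\label{countable}
A space $H$ of at most countable dimension is regular if and only if its form is non-degenerate. In that case every cyclic algebra $V$ with homology $H$ has a cyclic minimal model, unique up to homotopy, and it is given by the tree formulas applied to $T^\infty V$.
\end{cor}

\begin{proof}
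If the form is non-degenerate, Proposition \ref{infinite} and Lemma \ref{transfer}(1) give a cyclic minimal model of every such $V$, over every operad. So $H$ is regular by Theorem \ref{main}(3), and uniqueness follows from Theorem \ref{main}(2).

If $0\neq r\in\rad H$, choose $\xi$ with $\xi(r)=1$. A bilinear form representable in either argument vanishes at $(r,r)$. Hence $(\xi\otimes\xi,0)$ is non-zero in $\Ob_1(H)$.
\end{proof}

\begin{rem}\
\begin{itemize}
\item Countability cannot be omitted, by a classical argument of Sierpi\'nski. Let $H$ be even with an uncountable orthonormal basis. If $\Ob_1(H)$ were zero, the matrix with all entries $1$ would be a sum $A+B$, with finitely many non-zero entries in each row of $A$ and each column of $B$. Fix a countably infinite set of rows. Some column of $A$ vanishes in all of them, and that column of $B$ then has infinite support. We do not have a simpler description of regularity in uncountable dimension.
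\item Suppose $H(V)$ is finite dimensional and non-degenerate. The modular algebra structure and the characteristic class of \cite[Corollary 4.3, Remark 4.4]{CL} are built from the cyclic minimal model. They are therefore defined without a Hodge decomposition of $V$, and up to isometries of $H(V)$ they depend only on the weak equivalence class of $V$.
\end{itemize}
\end{rem}

If $\dim H(V)=n$, then $\M(V)$ has dimension $3n$. This bound is optimal for every $n$, and the factor $3$ is optimal already for $A_\infty$-algebras.

\begin{prop}\label{size}
Let $n\geq1$.
\begin{enumerate}
\item There are a quasi-free operad and a cyclic algebra over it, with $n$-dimensional homology, such that every weakly equivalent algebra has dimension at least $3n$.
\item There is a cyclic dg associative algebra, with $n$-dimensional homology, such that every weakly equivalent cyclic $A_\infty$-algebra has dimension greater than $3n-\sqrt{6n+4}$.
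\end{enumerate}
\end{prop}

\begin{proof}
We use an invariant of Massey type. Suppose that $H=H(V)$ is even of dimension $n$, with zero form. Let $\mu$ be a closed binary operation and $\mu'$ its rotation, so that $\langle\mu(x,y),w\rangle=\langle\mu'(y,w),x\rangle$ for even $x,y,w$. Suppose that both act by zero on $H$. For even cycles $x,y,w$ put
\[\tau(x,y,w)=\langle a,w\rangle-\langle a',x\rangle,\qquad\text{where } da=\mu(x,y),\quad da'=\mu'(y,w).\]
This does not depend on $a$ and $a'$, since any two cycles are orthogonal. It also depends only on the classes of $x,y,w$. To see this, replace $x$ by the cycle $x+d(z\tilde x)\in V\otimes D$, do the same for $y$ and $w$, and choose $a,a'$ in $V\otimes D$. By invariance $\tau$ becomes a cycle in $K\otimes D$, so its values at $0$ and $1$ agree. Thus $\tau$ is a trilinear form on $H$ preserved by weak equivalences.

Let $V'$ be finite dimensional and weakly equivalent to $V$. Let $Z\subset H$ consist of the classes represented by cycles in $\rad V'$. Then $\tau$ vanishes on $Z$. Representatives of $H$ pair with $V'/\ker d$, and the kernel of this pairing lies in $Z$. So the rank of $d$ is at least $n-\dim Z$, and
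\begin{equation}\label{bound}
\dim V'\geq3n-2\dim Z.
\end{equation}

Now take $K$ odd and $V=TH$. For a trilinear form $\theta$ on $H$, define an even operation on $V$ by $\mu_\theta(x,y)=\Pi\theta(x,y,-)$ for $x,y\in H$, and by zero if an argument lies in the mark. It is a chain map with values in the radical, so it imposes no invariance condition.

(1) Take the free cyclic operad on $n$ free $S_3$-orbits of binary generators $\mu_1,\dots,\mu_n$. Let $\xi_1,\dots,\xi_n$ be a basis of $H^*$. Let $\mu_j$ act by $\mu_\theta$ with $\theta=\xi_j^{\otimes3}$, and let its two rotations act by zero. The invariant of $\mu_j$ is $\xi_j^{\otimes3}$. Hence $Z=0$.

(2) The product $\mu_\theta$ is associative, since all triple products vanish. Here $\tau(x,y,w)=\theta(x,y,w)-\theta(y,w,x)$. The vanishing of $\tau$ on a given $r$-dimensional subspace imposes $r^3-(r^3+2r)/3=2(r^3-r)/3$ independent linear conditions on $\theta$. If $r^2\geq3n/2+1$, this exceeds the dimension $r(n-r)$ of the Grassmannian. Since $\ground$ is infinite, we can choose $\theta$ for which no such subspace exists. Then $\dim Z<\sqrt{3n/2+1}$, and \eqref{bound} finishes the proof.
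\end{proof}

\begin{example}\
\begin{enumerate}
\item Take $n=2$ in the construction above, with $\theta=\xi_1\otimes\xi_1\otimes\xi_2$ or $\theta=(\xi_1\wedge\xi_2)\otimes\xi_1$. We obtain a commutative algebra and a Lie algebra, each of dimension six, with $\tau\neq0$. Since $\tau$ vanishes when the differential does, they have no cyclic minimal $C_\infty$- or $L_\infty$-model.

\item Existence can fail even if we do not ask the equivalence with $V$ to respect the forms at chain level. Take the free non-unital associative algebra on even letters $x_1,\dots,x_4$ and an odd letter $a$, with $da=x_1x_2$. Let $V$ be its eleven-dimensional quotient spanned by the subwords of
\[x_4x_1x_2,\qquad ax_3,\qquad x_3x_4,\qquad x_4a.\]
For words $u,v$ put $\langle u,v\rangle=1$ if $uv$ is a cyclic rotation of $ax_3x_4$, and $\langle u,v\rangle=0$ otherwise. This is an odd invariant form. The element $x_3$ pairs only with $x_4a$, whose differential is non-zero, so $[x_3]\in\rad H(V)$.

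The Massey product of $[x_1],[x_2],[x_3]$ equals $[ax_3]$ up to sign, with no indeterminacy. So in every minimal $A_\infty$-model, $\langle m_3(x_1,x_2,x_3),x_4\rangle$ is non-zero. On the other hand, $\langle m_3(x_4,x_1,x_2),x_3\rangle=0$. No minimal model of $V$ is cyclic for the induced form.

\item For degenerate forms, cyclic minimal models need not be unique when they exist. Let $V$ have even basis vectors $x_1,\dots,x_4,u,u',da,da'$ and odd basis vectors $x_1^*,\dots,x_4^*,a,a'$. The non-zero pairings are $\langle x_j^*,x_j\rangle=\langle da,a'\rangle=\langle da',a\rangle=1$ and their transposes. The non-zero products are
\[x_1x_2=u+da,\quad x_3x_4=u'+da',\quad x_2a'=x_1^*,\quad a'x_1=x_2^*,\quad x_4a=x_3^*,\quad ax_3=x_4^*.\]
This is a cyclic dg associative algebra. It has a harmonious Hodge decomposition with $\im t$ spanned by $x_j,x_j^*,u,u'$ and $\im s$ spanned by $a,a'$. In the resulting minimal model, $\langle m_3(x_1,x_2,x_3),x_4\rangle\neq0$. The subalgebra spanned by $x_j,x_j^*,u+da,u'+da'$ is a second cyclic minimal model, with $m_3=0$.

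The two are not equivalent. Along a homotopy, $m_2$ is constant and takes values in the radical. The $z$-derivative of the form $\langle m_3(-,-,-),-\rangle$ is a sum of terms $\langle m_2(-,-),\alpha(-,-)\rangle$, so it vanishes. Thus for degenerate forms the minimal model of \cite{CL} is not an invariant of weak equivalence, whereas $\M(V)$ is.
\end{enumerate}
\end{example}

\end{document}
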